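\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}

\title{Meromorphic groups and arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Fact}[Theorem]{Fact}
\newenvironment{proof}[1][Proof]{\medbreak\noindent{\bf #1:}}{\hspace{\fill}$\dashv$\medbreak}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Ga}{{\mathbb G}_a}
\newcommand{\Gm}{{\mathbb G}_m}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Pillay and Scanlon that a meromorphic group is an extension of a complex torus by a linear algebraic group. The linear part is defined at the outset, as the subgroup generated by the meromorphic images of $\Ga$ and $\Gm$. A Laurent expansion along arcs shows that the quotient is compact, and the equations of the translates of a hypersurface show that the subgroup is linear. Only textbook complex analytic geometry and Lie theory are used.
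\end{abstract}

\section{Introduction}

A meromorphic group is a connected complex Lie group glued from finitely many Zariski open subsets of compact complex spaces, with meromorphic gluing maps and meromorphic multiplication. Connected complex algebraic groups and complex tori are examples. Such a group is called strongly minimal if it is infinite and its proper Zariski closed subsets are finite.

Chevalley's theorem says that a connected algebraic group is an extension of an abelian variety by a linear algebraic group. Fujiki \cite{Fujiki} proved the analogue for groups with an equivariant meromorphic compactification, provided that the group is commutative or the compactification is a holomorphic image of a compact K\"ahler manifold. Pillay and Scanlon \cite{PS} introduced the wider definition above and removed all of these hypotheses.

Their proof is, as far as we know, the only one in the literature. It builds equivariant compactifications in two special cases, so that Fujiki's commutative theorem applies. It then runs an induction on dimension through quotient groups, whose existence comes from elimination of imaginaries. Along the way it uses the Hrushovski--Zilber dichotomy \cite{HZ}, Hrushovski's socle theorem \cite{Hr}, the theory of groups of finite Morley rank, and the Levi decomposition.

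We give a direct proof of their two theorems. The second is the main one.

\begin{Theorem}\label{minimal}
Up to meromorphic isomorphism, every strongly minimal meromorphic group is an algebraic group of dimension one or a simple nonalgebraic complex torus.
\end{Theorem}

\begin{Theorem}\label{main}
Every meromorphic group $G$ has exactly one connected normal meromorphic subgroup $L$ such that $L$ is meromorphically isomorphic to a linear algebraic group and $G/L$ is a complex torus. The quotient map $G\to G/L$ is meromorphic.
\end{Theorem}

We take for $L$ the subgroup generated by the images of the meromorphic homomorphisms from $\Ga$ and $\Gm$ to $G$. The key observation concerns an arc $\gamma(t)$ going to infinity in a commutative group. The leading singular term of $\log\gamma(t)$ can be read off from limits of $\gamma(s)\gamma(t)^{-1}$, and this forces it to come from such a homomorphism. So modulo $L$ no arc escapes, and compactness of $G/L$ follows from the maximum principle. Independently of this, $L$ is dominated by a rational variety, which gives it enough projective representations. We use no model theory, no equivariant compactification and no resolution of singularities. Neither Fujiki's theorem nor Chevalley's is assumed.

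Both halves of the argument have antecedents. Rosenlicht's proof of Chevalley's theorem \cite{Ros} (see also \cite{Milne}) finds linear subgroups by studying the boundary of a noncomplete group. Forming a subgroup from the limits of $\gamma(s)\gamma(t)^{-1}$ is an idea of Peterzil and Steinhorn \cite{PSt} in the o-minimal setting, carried over to linear algebraic groups by Kamensky, Starchenko and Ye \cite{KSY}. Obtaining a representation from the translates of a divisor is classical. The version closest to ours, which uses only the span of the generic translates, is in Koll\'ar's recent proof of Chevalley's theorem \cite{Kollar}.

Section 2 fixes the language and constructs $L$. Section 3 shows that $G/L$ is a torus. Section 4 shows that $L$ is linear and concludes the proofs. Section 5 has some further comments.

\section{Preliminaries}

Complex spaces are reduced. Our references are \cite{GR} and \cite{Loj} for complex spaces and \cite{Borel} for linear algebraic groups. Topological terms refer to the usual topology unless preceded by ``Zariski''.

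\begin{Definition}\rm
A {\em meromorphic manifold} is a connected complex manifold with a finite open cover by {\em charts} $W_i\subset X_i$. Here each $X_i$ is an irreducible compact complex space, $W_i$ and $W_i\cap W_j$ are Zariski open in $X_i$, and the transition maps extend meromorphically to the $X_i$.

A {\em morphism} is a holomorphic map $f$ such that, for all charts $W\subset X$ of the source and $W'\subset X'$ of the target, $W\cap f^{-1}(W')$ is Zariski open in $X$ and the restriction of $f$ to it, if the set is nonempty, extends to a meromorphic map from $X$ to $X'$.

A {\em meromorphic group} is a connected complex Lie group with a structure of meromorphic manifold for which multiplication is a morphism. A homomorphism is {\em meromorphic} if it is a morphism.
\end{Definition}

This is the notion of meromorphic group in \cite{PS}.

A subset of a complex space is {\em constructible} if it is a finite Boolean combination of analytic subsets. The closure of a constructible set is analytic, and the set contains a dense Zariski open subset of its closure. We use the following standard consequence of Remmert's proper mapping theorem \cite[Chapters IV and V]{Loj}.

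\begin{Fact}
Under a holomorphic map of compact complex spaces, the image of a constructible set is a constructible set of no larger dimension.
\end{Fact}

Call a subset of a meromorphic manifold {\em constructible} if its trace on each chart $W_i$ is constructible in $X_i$, and {\em Zariski closed} if it is also closed. The usual formalism of varieties now applies. The Zariski topology is Noetherian. A holomorphic map is a morphism exactly when its graph is constructible. Morphisms preserve constructibility under images and preimages. On a smooth algebraic variety these notions are the usual ones, by Chow's theorem.

In a meromorphic group $G$, inversion is a morphism, since its graph is $\{xy=e\}$. If $U\subset G$ is a nonempty Zariski open set then $UU=G$, since every $gU^{-1}$ meets $U$. A Zariski closed subgroup is called a {\em meromorphic subgroup}. It is a closed complex Lie subgroup, and if connected it is a meromorphic group.

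\begin{Lemma}\label{basic}
Let $S$ be a subgroup of a meromorphic group $G$.
\begin{itemize}
\item[(i)] The Zariski closure $\bar S$ is a subgroup. It is connected if $S$ is, and commutative if $S$ is. If $S$ is constructible then $S=\bar S$.
\item[(ii)] Suppose $S$ is a connected, possibly immersed, complex Lie subgroup of dimension $d$. If some nonempty open subset of $S$ lies in a constructible set of dimension at most $d$, then $S=\bar S$.
\item[(iii)] A homomorphism of meromorphic groups with constructible graph is a morphism.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Argue as for algebraic groups. Translations and inversion are Zariski homeomorphisms, and centralizers are Zariski closed. The connected components of the manifold $\bar S$ are its irreducible components, so they are Zariski closed. If $S$ is constructible, it contains a dense Zariski open subset $U$ of $\bar S$, and $\bar S=UU$.

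(ii) By the identity theorem, $S$ lies in the closure of the given set. So $\bar S$ is a connected Lie group of dimension at most $d$ containing $S$.

(iii) By (i) the graph is a closed complex Lie subgroup. Its projection to the source is bijective, hence biholomorphic.
\end{proof}

\begin{Definition}\rm
An {\em algebraic one-parameter subgroup} of $G$ is a meromorphic homomorphism $\lambda:H\to G$, where $H$ is $\Ga$ or $\Gm$. Let $\mathfrak l$ be the span of the images of their differentials at the identity. This subspace of ${\rm Lie}(G)$ is ${\rm Ad}$-invariant, hence an ideal. We write $L(G)$ for the corresponding connected normal Lie subgroup.
\end{Definition}

Thus $L(G)$ contains the image of every such $\lambda$.

\begin{Lemma}\label{rho}
$L=L(G)$ is a meromorphic subgroup. Moreover there are a product $P$ of $n=\dim L$ copies of $\Ga$ and $\Gm$, with identity $o$, and a morphism of manifolds $\rho:P\to L$ which sends $o$ to $e$ and is locally biholomorphic at $o$.
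\end{Lemma}

\begin{proof}
Choose $\lambda_1,\dots,\lambda_n$ whose derivatives form a basis of $\mathfrak l$, and put $\rho(p)=\lambda_1(p_1)\cdots\lambda_n(p_n)$. Then $\rho(P)$ is constructible in $G$, has dimension at most $n$, and contains a neighbourhood of $e$ in $L$. Apply Lemma \ref{basic}(ii).
\end{proof}

The only quotients that we need to regard as meromorphic groups are compact ones. These are complex tori, and they carry a single chart.

\begin{Lemma}\label{quot}
If $N$ is a normal meromorphic subgroup of $G$ and $T=G/N$ is compact, then $\pi:G\to T$ is a morphism.
\end{Lemma}

\begin{proof}
Fix a chart $W\subset X$. Every point of $T$ has a neighbourhood $O$ on which $\pi$ has a holomorphic section $\sigma$ with values in some chart $W'\subset X'$. The part of the graph of $\pi|W$ lying over $O$ is the preimage, under ${\rm id}\times\sigma:X\times O\to X\times X'$, of the constructible set
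\[ \{(x,g)\in W\times W' : g^{-1}x\in N\}. \]
So the graph of $\pi|W$ has analytic closure in $X\times T$.
\end{proof}

Let $\Delta$ be a disc about $0$ in $\C$, which we shrink whenever convenient, and let $\Delta^*=\Delta\setminus\{0\}$. An {\em arc} in a meromorphic manifold is a holomorphic map from $\Delta^*$ to a chart $W\subset X$ which extends holomorphically to a map $\Delta\to X$.

\begin{Lemma}\label{arcs}
If $\gamma$ is an arc and $f$ is a morphism, then $f\circ\gamma$ is an arc.
\end{Lemma}

\begin{proof}
The preimage under $\gamma$ of a constructible set either contains or misses a punctured neighbourhood of $0$. So we may assume that $f\circ\gamma$ takes values in one chart $W'\subset X'$. Its graph is pulled back from the graph of $f$, so its closure in $\Delta\times X'$ is an analytic curve. The fibre of this curve over $0$ is finite. It is also connected, being the cluster set of $f\circ\gamma$ at $0$. Hence $f\circ\gamma$ extends continuously to $\Delta$, and so holomorphically.
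\end{proof}

\section{Arcs}

The aim of this section is:

\begin{Theorem}\label{torus}
For every meromorphic group $G$, the quotient $G/L(G)$ is a complex torus.
\end{Theorem}

We begin with a commutative meromorphic group $A$, with Lie algebra $\mathfrak a$ and a chart $W\subset X$ containing $e$. Let $\gamma$ be an arc in $A$. Write $\gamma=\exp u$, where $u$ is a multivalued holomorphic map $\Delta^*\to\mathfrak a$. Its derivative $u'$ is single valued. Put
\[ \delta(s,t)=\gamma(s)\gamma(t)^{-1},\qquad
\Gamma=\{(s,t,x)\in\Delta^*\times\Delta^*\times W : x=\delta(s,t)\}. \]
The set $\Gamma$ is pulled back from the graph of division in $A$, so it is constructible in $\Delta^2\times X$. Its closure $\bar\Gamma$ is analytic of pure dimension two.

\begin{Lemma}\label{pole}
$u'$ has at worst a pole at $0$.
\end{Lemma}

\begin{proof}
The surface $\bar\Gamma$ contains the curve $C=\{(t,t,e):t\in\Delta\}$. Let $\log$ be the local inverse of $\exp$ near $e$. Then
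\[ \Phi(s,t,x)=\frac{\log x}{s-t} \]
is an $\mathfrak a$-valued meromorphic function on $\bar\Gamma$ near $(0,0,e)$. Near a point of $C$ other than $(0,0,e)$, the surface is the graph of $\delta$ and $\Phi=(u(s)-u(t))/(s-t)$. So $\Phi$ is holomorphic there, and $\Phi(t,t,e)=u'(t)$.

The sheaf of denominators of $\Phi$ is coherent \cite[Chapter 6]{GR}, and we have just seen that its zero set does not contain $C$. So there is a holomorphic function $d$ on $\bar\Gamma$ near $(0,0,e)$, not identically zero on $C$, such that $d\cdot\Phi$ is holomorphic. Thus $d(t,t,e)u'(t)$ is holomorphic at $0$.
\end{proof}

Integrating, we obtain $k\geq 0$, vectors $a_j\in\mathfrak a$ and a holomorphic $b:\Delta\to\mathfrak a$ with
\begin{equation}\label{laurent}
u(t)=a_kt^{-k}+\dots+a_1t^{-1}+a_0\log t+b(t).
\end{equation}

\begin{Lemma}\label{key}
There is a holomorphic map $\beta:\Delta\to A$ such that $\gamma(t)\in L(A)\beta(t)$ for all $t\in\Delta^*$.
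\end{Lemma}

\begin{proof}
We use induction on $k$. Define a group $H$, a holomorphic homomorphism $\lambda:H\to A$ and an arc $\xi$ in $H$ by
\[ \begin{array}{llll}
H=\Ga, & \lambda(c)=\exp(ca_k), & \xi(t)=t^{-k} & \mbox{if } k\geq1,\\[2pt]
H=\Gm, & \lambda(c)=\exp(a_0\log c), & \xi(t)=t & \mbox{if } k=0.
\end{array} \]
In the second case $\lambda$ is single valued because $\gamma$ is.

\medskip\noindent
{\em Claim.} $\lambda$ is a morphism.

\medskip
Let $\kappa(s,t)$ be the rational function $s^{-k}-t^{-k}$ if $k\geq 1$, and $s/t$ if $k=0$. Fix $c\in H$ and let $t\to0$, with
\[ s=t(1+ct^k)^{-1/k}\quad\mbox{if } k\geq1,\qquad s=ct\quad\mbox{if } k=0. \]
Then $\kappa(s,t)=c$ and $b(s)-b(t)\to0$. When $k\geq1$ we also have $\log(s/t)\to0$, and $s^{-j}-t^{-j}=O(t^{k-j})\to0$ for $0<j<k$. So in both cases (\ref{laurent}) gives
\begin{equation}\label{limit}
\delta(s,t)\to\lambda(c).
\end{equation}
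Now consider the two-dimensional constructible set
\[ \Sigma=\{(s,t,\kappa(s,t),x):(s,t,x)\in\Gamma\}\subset\Delta^2\times\PP^1\times X. \]
The fibre of its closure over $(s,t)=(0,0)$ misses $\Sigma$, so it is nowhere dense in that closure. This fibre is therefore an analytic subset of $\PP^1\times X$ of dimension at most one. By (\ref{limit}) it contains $(c,\lambda(c))$ whenever $\lambda(c)\in W$. Lemma \ref{basic}(ii), applied to the graph of $\lambda$ in $H\times A$, proves the claim.

\medskip
It follows that $\lambda(H)\subset L(A)$. By Lemma \ref{arcs}, $\gamma(t)\lambda(\xi(t))^{-1}$ is again an arc. Its logarithm is (\ref{laurent}) with the leading term removed. If $k\geq1$ we apply the induction hypothesis to it. If $k=0$ it equals $\exp b(t)$, which we take for $\beta$.
\end{proof}

\begin{Lemma}\label{comm}
$A/L(A)$ is compact.
\end{Lemma}

\begin{proof}
A noncompact connected commutative Lie group has $\R$ as a quotient. So it suffices to show that every continuous homomorphism $\ell:A\to\R$ vanishing on $L(A)$ is bounded, and hence zero. As $W$ is dense in $A$ and $X$ is compact, we need only bound $\ell|W$ near each point $x\in X$.

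Since $\ell\circ\exp$ is $\R$-linear, $\ell$ is pluriharmonic. By Lemma \ref{key}, for every arc $\gamma$ the function $\ell\circ\gamma=\ell\circ\beta$ extends harmonically across $0$.

Let $m=\dim A$, which we may assume is positive. By local parametrization \cite[Chapters 3 and 5]{GR}, there is a finite proper holomorphic map $f$ from a neighbourhood $\Omega$ of $x$ in $X$ to a ball in $\C^m$, with $f(x)=0$. The set $E=f(\Omega\setminus W)$ is analytic of dimension less than $m$. So we can choose linear coordinates $(z,w)\in\C\times\C^{m-1}$ and small $r,\epsilon>0$ such that
\[ K=\{|z|=r,\ |w|\leq\epsilon\} \]
misses $E$. Then $f^{-1}(K)$ is a compact subset of $W$. Let $B$ be the maximum of $|\ell|$ on it.

Fix $w$ with $|w|\leq\epsilon$, and let $\nu:Z\to X$ be the normalization of the curve $f^{-1}(\C\times\{w\})$. The part of $Z$ over $|z|\leq r$ is compact. Only finitely many of its points are sent outside $W$, and at each of them $\nu$ is an arc. So $\ell\circ\nu$ extends harmonically across these points. By the maximum principle, $|\ell\circ\nu|\leq B$ over $|z|\leq r$. Since $B$ does not depend on $w$, the function $\ell|W$ is bounded near $x$.
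\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}]
Let $T$ be the connected complex Lie group $G/L(G)$. For $v\in{\rm Lie}(G)$, let $A_v$ be the Zariski closure of $\exp(\C v)$. By Lemma \ref{basic}(i) it is a commutative meromorphic group, and clearly $L(A_v)\subset L(G)$. By Lemma \ref{comm}, the image of $A_v$ in $T$ is compact.

Thus for each $y\in{\rm Lie}(T)$ the entire function $t\mapsto{\rm Ad}(\exp ty)$ is bounded, hence constant. So $T$ is commutative. It is then the product of the images of the $A_v$, for $v$ in a basis of ${\rm Lie}(G)$, and so it is compact.
\end{proof}

\section{Representations}

It remains to establish:

\begin{Theorem}\label{linear}
$L=L(G)$ is meromorphically isomorphic to a linear algebraic group.
\end{Theorem}

We may assume $n=\dim L>0$. Take $\rho:P\to L$ from Lemma \ref{rho}, and view $P$ as the complement of some coordinate hyperplanes in $\C^n$. ``Generic'' means ``outside some proper Zariski closed subset''. Since $\rho$ is locally biholomorphic at $o$, the image of a nonempty Zariski open set contains a nonempty Zariski open set, and the preimage of a nonempty Zariski open set is nonempty. So we may pass freely between generic $q\in P$ and generic $\rho(q)\in L$.

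\begin{Lemma}\label{rep}
Let $D\subset L$ be an irreducible Zariski closed hypersurface. There are a finite-dimensional vector space $V$ and a meromorphic homomorphism $\tau_D:L\to{\rm PGL}(V)$ such that each $h\in\ker\tau_D$ maps $D\cap\rho(P)$ into $D$.
\end{Lemma}

\begin{proof}
Let $\alpha:P^j\to L$ be a morphism with dense image. The divisor $\alpha^*D$ has Zariski closed support, so it is algebraic. It is therefore the divisor on $P^j$ of a polynomial not divisible by any of the $\Gm$-coordinates. This polynomial is unique up to a nonzero scalar, and we call it the {\em equation} of $\alpha$. We write $\sim$ for equality up to a nonzero scalar. For $h,x,y\in L$, define
\[ \begin{array}{ll}
F_h(p,q) & \mbox{to be the equation of } (p,q)\mapsto\rho(p)h\rho(q),\\
\phi_x(p) & \mbox{to be the equation of } p\mapsto\rho(p)x,\\
\psi_y(q) & \mbox{to be the equation of } q\mapsto y\rho(q).
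\end{array} \]
A polynomial not divisible by a given variable stays so when generic values are substituted for other variables. Hence, for each fixed $h$,
\begin{equation}\label{special}
F_h(\cdot,q)\sim\phi_{h\rho(q)}\ \mbox{ for generic } q,\qquad
F_h(p,\cdot)\sim\psi_{\rho(p)h}\ \mbox{ for generic } p.
\end{equation}

\noindent{\em Step 1.} Constructing $\tau_D$.

The span $V$ of the polynomials $F_h(\cdot,q)$, $q\in P$, is finite-dimensional, and it is unchanged if $q$ is restricted to a dense set. By (\ref{special}), $V$ is the span of $\{\phi_x:x\in U\}$ for every sufficiently small nonempty Zariski open $U\subset L$. So $V$ does not depend on $h$. In the same way, the span $V'$ of the $F_h(p,\cdot)$ does not depend on $h$.

Fix a basis $b_1,\dots,b_N$ of $V'$. Each $F_h$ is uniquely of the form $\sum_i a_{h,i}(p)b_i(q)$. The $a_{h,i}$ span $V$, because the $b_i$ are independent. They are themselves independent, because the $F_h(p,\cdot)$ span $V'$. Let $M_h\in{\rm GL}(V)$ send each $a_{e,i}$ to $a_{h,i}$, and let $\tau_D(h)$ be its class in ${\rm PGL}(V)$. Then $M_hF_e(\cdot,q)=F_h(\cdot,q)$ for all $q$. By (\ref{special}),
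\begin{equation}\label{equiv}
M_h\phi_x\sim\phi_{hx}\quad\mbox{for generic } x.
\end{equation}
If $M_h$ is a scalar then $F_h\sim F_e$. Putting $p=o$, we see that $\rho(q)\in D$ implies $h\rho(q)\in D$. This is the assertion about the kernel.

\medskip
\noindent{\em Step 2.} $\tau_D$ is a homomorphism.

By (\ref{equiv}), $F_e(\cdot,q)$ is an eigenvector of $M_{gh}^{-1}M_gM_h$ for generic $q$. There are finitely many eigenspaces and $P$ is irreducible, so one eigenspace contains every $F_e(\cdot,q)$. It is then all of $V$.

\medskip
\noindent{\em Step 3.} $\tau_D$ is a morphism.

Let $F(p,r,q)$ be the equation of $(p,r,q)\mapsto\rho(p)\rho(r)\rho(q)$. As in (\ref{special}), we have $F(\cdot,r,\cdot)\sim F_{\rho(r)}$ for $r$ in a nonempty Zariski open set $P_0\subset P$. Since $M_h$ depends linearly on $F_h$, the map $\tau_D\circ\rho$ is regular on $P_0$. So the part $S$ of the graph of $\tau_D$ lying over $\rho(P_0)$ is constructible. As $\rho(P_0)\rho(P_0)=L$, the whole graph is the constructible set $SS$. Apply Lemma \ref{basic}(iii).
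\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
The map $\rho$ is proper with finite fibres over some nonempty Zariski open $L_0\subset L$. To see this, take a chart $W\subset X$ of $L$ and close up the graph of $\rho$ over $W$ in $\PP^n\times X$. This irreducible $n$-dimensional space has two proper analytic subsets: the complement of the graph, and the union of the positive-dimensional components of its fibres over $X$. Remove their projections from $W$ to get $L_0$.

Let $h\neq e$. Choose $q\in P$ such that $x=\rho(q)$ and $hx$ both lie in $L_0$. Choose an affine hyperplane $Y\subset\C^n$ through $q$ which misses the finite set $\rho^{-1}(hx)$, and let $D$ be the closure of $\rho(Y\cap P)$. Since $\rho$ is finite and proper over $L_0$, the set $D$ is an irreducible hypersurface containing $x$ but not $hx$. By Lemma \ref{rep}, $\tau_D(h)\neq1$.

So the kernels of the $\tau_D$ have trivial intersection, and by Noetherianity finitely many of them already do. This gives an injective meromorphic homomorphism from $L$ to a product of groups ${\rm PGL}(V)$. Its image is Zariski closed by Lemma \ref{basic}(i), hence is a linear algebraic group. The inverse map is a morphism by Lemma \ref{basic}(iii).
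\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{torus} and \ref{linear} and Lemmas \ref{rho} and \ref{quot}, $L=L(G)$ has the required properties. Suppose that $N$ has them too. A connected complex linear algebraic group is generated by images of $\Ga$ and $\Gm$, so $N\subset L$. Conversely, let $\lambda:H\to G$ be an algebraic one-parameter subgroup. By Lemma \ref{quot}, the composite $H\to G/N$ extends to a holomorphic map from $\PP^1$ to a torus. This map lifts to the universal cover and so is constant. Hence $L\subset N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimal}]
If $L(G)$ is nontrivial, the image of some algebraic one-parameter subgroup is an infinite Zariski closed set, hence all of $G$. So $G=L(G)$ is a linear algebraic group of dimension one. Otherwise $G$ is a complex torus whose proper analytic subsets are finite, and in particular it is simple. If it is algebraic then it contains a curve, and so has dimension one.
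\end{proof}

\section{Additional remarks}

\begin{Remark}\rm
If $G$ is an algebraic group, then $G/L(G)$ is a torus dominated by an algebraic variety, hence an abelian variety. So the argument also proves Chevalley's theorem over $\C$.
\end{Remark}

\begin{Remark}\rm
Connected groups definable in the structure of compact complex spaces are definably isomorphic to meromorphic groups \cite{PS}, so Theorem \ref{main} describes them as well. Our limits and our use of the maximum principle take place in the standard model. For groups definable in elementary extensions, which we do not treat, see \cite{AMS} and \cite{Sc}.
\end{Remark}

\end{document}
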